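\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{pbm}[dfn]{Problem}

\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\def \O{\mathcal{O}}
\def \GKab{G_K^{\mathrm{ab}}}
\def \a{\mathfrak{a}}
\def \b{\mathfrak{b}}
\def \AK{\mathbb{A}_{K}}
\def \Af{\mathbb{A}_{K,f}}
\def \R{\mathbb{R}}
\def \T{\mathbb{T}}
\def \Q{\mathbb{Q}}
\def \Z{\mathbb{Z}}
\def \N{\mathbb{N}}
\def \H{\mathcal{H}}
\def \tr{\mathrm{tr}}

\title{Finite-dimensional Representations of Bost-Connes systems by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeishi proved that the Bost-Connes $C^*$-algebra of a number field $K$ has an irreducible representation of finite dimension $n$
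exactly when $n$ is the narrow class number of $K$.
His proof passes to a Morita equivalent group crossed product and applies Williams' description of its primitive ideals.
We give a short proof from the defining relations, which rests on the fact that commuting isometries of a finite-dimensional Hilbert space
are unitaries with a common eigenvector.
The same argument lists all finite-dimensional irreducible representations.
Together with winding numbers, it also yields Takeishi's second main theorem,
that the Bost-Connes system determines the group of totally positive principal ideals with its norm map.
\end{abstract}

\maketitle

\section{Introduction}
Bost and Connes \cite{BC} constructed a $C^*$-dynamical system whose equilibrium states reflect the class field theory of $\Q$.
Through the work of Ha-Paugam \cite{HP}, Laca-Larsen-Neshveyev \cite{LLN} and Yalkinoglu \cite{Y},
every number field $K$ now has such a system $(A_K,\sigma_{t,K})$.
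Its construction involves the ideals of $K$ and the Artin map, and one is led to the following problem.

\begin{pbm} \label{pbm}
Which arithmetic data of $K$ can be read off from $A_K$, or from $(A_K,\sigma_{t,K})$, and by what means?
\end{pbm}

The Dedekind zeta function appears as the partition function \cite{LLN}.
Takeishi \cite{T1} showed that the narrow class number $h_K^1$ is visible in the algebra alone:
it is the one and only finite dimension in which $A_K$ has an irreducible representation.
He then recovered the zeta function from the algebra \cite{T2}.
Finally, Kubota and Takeishi \cite{KT}, using \cite{CSLMS,CLMS}, proved that $A_K$ determines $K$.
Both \cite{T2} and \cite{KT} build on the analysis of primitive ideals in \cite{T1}.

The only earlier proof of the theorem on dimensions that we know is the original one, which follows Laca and Raeburn's treatment of $K=\Q$ \cite{LR}.
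It realizes $A_K$ as a full corner of a crossed product by the group of fractional ideals,
and applies Williams' theorem \cite[Theorem 8.39]{W} to see that each primitive ideal of that crossed product is induced from an isotropy group.
It then decides, for every point of the underlying adelic space, whether the isotropy group has finite index,
and checks that compression to the corner does not change the dimensions.

In this paper, we prove the theorem (Theorem~\ref{classnum}) without any of these steps.
The algebra $A_K$ is generated by a commutative algebra $C(Y_K)$ and by commuting isometries.
In a finite-dimensional irreducible representation the isometries become unitaries, and this has two consequences.
First, the spectrum of the image of $C(Y_K)$ is mapped onto itself by every ideal, which forces it to be the narrow class group.
Second, the unitaries have a common eigenvector, and this vector identifies the Hilbert space with the image of $C(Y_K)$.
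The only substantial result that we quote is Artin reciprocity, which is already part of the definition of $A_K$.

The arithmetic lemma that we need, and the representations that occur, are those of \cite{LNT,T1}.
The link between finite-dimensional irreducible representations and finite orbits is classical for transformation group $C^*$-algebras;
see Kawamura-Tomiyama \cite{KaT}.
Our use of an eigenvector is an elementary relative of the description of irreducible representations with an invariant vector
by ergodic measures; see Huang-Wu \cite[Theorem 3.10]{HW}.
What is new here is the direct route to Takeishi's theorem.

The second main theorem of \cite{T1} recovers the norm map on the group $P_K^1$ of totally positive principal ideals from $(A_K,\sigma_{t,K})$.
We reprove it as well (Theorem~\ref{isom}), using traces of matrices in place of primitive ideals, and winding numbers in place of orbit closures.
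We do not treat the complementary result of \cite{T1} on the whole primitive ideal space, since neither theorem needs it.

\section{Preliminary}
In this section, we fix the notation and state the form of Artin reciprocity that we use.

\subsection{Ideals and the Artin map} \label{artin}
Let $K$ be a number field.
We write $J_K$ for the group of nonzero fractional ideals, $I_K$ for the semigroup of nonzero integral ideals, and $N$ for the ideal norm.
Let $K_+^*$ be the group of totally positive elements, and let $P_K^1 \subset J_K$ be the group of principal ideals that they generate.
The narrow class group $C_K^1=J_K/P_K^1$ is finite, and its order is $h_K^1$.
Every class contains an integral ideal, because denominators can be cleared by a positive integer.

Let $\hat{\O}_K$ be the profinite completion of the ring of integers, and let $\AK^*=K_\infty^*\times \Af^*$ be the id\`ele group.
The map $a\mapsto (a)$, which sends a finite id\`ele to the ideal it generates, identifies $\Af^*/\hat{\O}_K^*$ with $J_K$.
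Let $K_\infty^\circ$ be the identity component of $K_\infty^*$, and let $\GKab$ be the Galois group of the maximal abelian extension of $K$.
By global class field theory \cite[Section 5]{Ta}, the Artin map
\begin{equation*}
[\,\cdot\,]_K:\AK^*\rightarrow \GKab
\end{equation*}
is a continuous surjective homomorphism whose kernel is the closure of $K^*K_\infty^\circ$.

\subsection{Generators and relations}
Let $Y_K$ be the compact Hausdorff space obtained from $\hat{\O}_K\times \GKab$ by identifying $(x,g)$ with $(xs,[s]_K^{-1}g)$ for $s\in\hat{\O}_K^*$.
An ideal $\a=(a)\in I_K$, where $a\in\Af^*\cap\hat{\O}_K$, acts by
\begin{equation*}
\a\cdot[x,g]=[xa,[a]_K^{-1}g].
\end{equation*}
This is a homeomorphism of $Y_K$ onto the clopen set $\a Y_K=\{[x,g]\ |\ x\in a\hat{\O}_K\}$.
For $f\in C(Y_K)$, define $f^{\a},f_{\a}\in C(Y_K)$ by
\begin{equation*}
f^{\a}(y)=f(\a y),\qquad f_{\a}(\a y)=f(y),\qquad f_{\a}=0 \mbox{ outside } \a Y_K.
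\end{equation*}

\begin{dfn}
The Bost-Connes algebra $A_K=C(Y_K)\rtimes I_K$ is the universal $C^*$-algebra generated by a unital image of $C(Y_K)$
and isometries $\mu_{\a}$, $\a\in I_K$, subject to
\begin{equation} \label{rel1}
\mu_{\a}\mu_{\b}=\mu_{\a\b},\qquad \mu_{\a}f\mu_{\a}^*=f_{\a}.
\end{equation}
The time evolution $\sigma_{t,K}$ fixes $C(Y_K)$ and multiplies $\mu_{\a}$ by $N(\a)^{it}$.
\end{dfn}

We have $\mu_{\a}f^{\a}\mu_{\a}^*=1_{\a Y_K}f=\mu_{\a}\mu_{\a}^*f$.
Multiplying by $\mu_{\a}^*$ on the left and by $\mu_{\a}$ on the right, we get
\begin{equation} \label{rel2}
\mu_{\a}^*f\mu_{\a}=f^{\a}.
\end{equation}
Irreducible representations are understood to be nonzero, so they are unital.

\section{Finite-dimensional representations of Bost-Connes systems}

\subsection{The dimension is the narrow class number}
We begin with the arithmetic input, which is well known (cf.~\cite[Proposition 1.1]{LNT}, \cite[Lemma 3.2]{T1}).
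Put $Y_K^0=\bigcap_{\a\in I_K}\a Y_K$.

\begin{lem} \label{core}
There is a bijection $Y_K^0\cong C_K^1$ under which each $\a\in I_K$ acts as multiplication by its class.
In particular, $Y_K^0$ has $h_K^1$ points, and $I_K$ permutes them transitively.
\end{lem}
\begin{proof}
Only $0\in\hat{\O}_K$ is divisible by every ideal, so $Y_K^0=\{[0,g]\ |\ g\in\GKab\}=\GKab/[\hat{\O}_K^*]_K$.
The subgroup $W=K^*(K_\infty^\circ\times\hat{\O}_K^*)$ of $\AK^*$ is open, hence closed.
So it contains the kernel of the Artin map, and its image is $[\hat{\O}_K^*]_K$.
Elements of $K^*$ realize all choices of signs at the real places, so $\AK^*=W\Af^*$.
Also $W\cap\Af^*=K_+^*\hat{\O}_K^*$, where $K_+^*$ is embedded diagonally in $\Af^*$. Therefore
\begin{equation*}
\GKab/[\hat{\O}_K^*]_K\cong \AK^*/W\cong \Af^*/K_+^*\hat{\O}_K^*\cong C_K^1.
\end{equation*}
The required bijection sends $[0,[a]_K^{-1}]$ to the class of $(a)$, for $a\in\Af^*$.
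\end{proof}

We can now prove the first main theorem.

\begin{thm}[{\cite[Theorem 3.3]{T1}}] \label{classnum}
Let $K$ be a number field and let $n$ be a positive integer.
Then $A_K$ has an irreducible representation of dimension $n$ if and only if $n=h_K^1$.
\end{thm}
\begin{proof}
Let $\pi$ be an irreducible representation of $A_K$ on a finite-dimensional space $\H$.
The commuting isometries $U_{\a}=\pi(\mu_{\a})$ are unitaries, since $\dim\H<\infty$.
Put $D=\pi(C(Y_K))$. We show that $\dim\H=\dim D=h_K^1$.

Let $Z\subset Y_K$ be the nonempty closed set such that $\pi(f)=0$ if and only if $f|_Z=0$.
By \eqref{rel2}, $\pi(f^{\a})=U_{\a}^*\pi(f)U_{\a}$, so $f$ vanishes on $\a Z$ if and only if it vanishes on $Z$.
Both sets are closed, so $\a Z=Z$ for every $\a$.
Hence $Z\subset Y_K^0$, and $Z=Y_K^0$ by transitivity.
Thus $D\cong C(Y_K^0)$ has dimension $h_K^1$.

Let $\xi$ be a common unit eigenvector of the commuting unitaries $U_{\a}$.
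By \eqref{rel1} and \eqref{rel2}, $U_{\a}D=DU_{\a}$.
So the nonzero subspace $D\xi$ is invariant under $D$, $U_{\a}$ and $U_{\a}^*$, and irreducibility gives $D\xi=\H$.
If $d\in D$ and $d\xi=0$, then $d\H=dD\xi=Dd\xi=0$, because $D$ is commutative.
Hence $d\mapsto d\xi$ is a linear bijection from $D$ onto $\H$, and $\dim\H=h_K^1$.

Conversely, the operators on $\ell^2(Y_K^0)$ given by
\begin{equation*}
\rho(f)\delta_y=f(y)\delta_y,\qquad \rho(\mu_{\a})\delta_y=\delta_{\a y}
\end{equation*}
satisfy \eqref{rel1}, so they define a unital representation $\rho$ of dimension $h_K^1$.
It has an irreducible subrepresentation, which by the above is the whole of $\rho$.
\end{proof}

\begin{cor}
Number fields with isomorphic Bost-Connes $C^*$-algebras have the same narrow class number.
\end{cor}

\subsection{The list of representations and their traces}
The eigenvalues of $\xi$ determine $\pi$.
For a character $\gamma\in\hat{J}_K$, define a representation $\rho_{\gamma}$ on $\ell^2(Y_K^0)$ by
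\begin{equation*}
\rho_{\gamma}(f)\delta_y=f(y)\delta_y,\qquad \rho_{\gamma}(\mu_{\a})\delta_y=\gamma(\a)\delta_{\a y}.
\end{equation*}
Like $\rho=\rho_1$, it is irreducible because its dimension is $h_K^1$.

\begin{prop}[{cf.~\cite[Section 3.2]{T1}}] \label{list}
Each finite-dimensional irreducible representation of $A_K$ is unitarily equivalent to $\rho_{\gamma}$ for some $\gamma\in\hat{J}_K$.
\end{prop}
\begin{proof}
Keep the notation of the proof of Theorem~\ref{classnum}, and write $U_{\a}\xi=\gamma(\a)\xi$.
The map $\gamma:I_K\rightarrow\T$ is multiplicative, so it extends to a character of $J_K$.
Let $e_y$, $y\in Y_K^0$, be the minimal projections of $D\cong C(Y_K^0)$.
The vectors $e_y\xi$ form an orthogonal basis of $\H$, and \eqref{rel1} gives
\begin{equation*}
\pi(f)e_y\xi=f(y)e_y\xi,\qquad U_{\a}e_y\xi=e_{\a y}U_{\a}\xi=\gamma(\a)e_{\a y}\xi.
\end{equation*}
By transitivity they all have the same length, so a multiple of $\delta_y\mapsto e_y\xi$ is a unitary equivalence.
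\end{proof}

Let $\tr$ denote the normalized trace on matrices.
Let $T(A_K)$ be the set of states $\tr\circ\pi$, where $\pi$ runs through the finite-dimensional irreducible representations of $A_K$, with the weak$^*$ topology.
The group $\R$ acts on $T(A_K)$ by $\tau\mapsto\tau\circ\sigma_{t,K}$.
It also acts on the dual group $\hat{P}_K^1$ of $P_K^1$, by multiplication with the characters $N^{it}$.

\begin{prop} \label{traces}
The state $\tau_{\gamma}=\tr\circ\rho_{\gamma}$ depends only on $\gamma|_{P_K^1}$,
and $\gamma|_{P_K^1}\mapsto\tau_{\gamma}$ is an $\R$-equivariant homeomorphism from $\hat{P}_K^1$ onto $T(A_K)$.
\end{prop}
\begin{proof}
Every character of $P_K^1$ extends to $J_K$.
Give the generators $f$, $\mu_{\a}$, $\mu_{\a}^*$ the degrees $1$, $\a$, $\a^{-1}$, and let $w$ be a word in them whose degrees multiply to $c\in J_K$.
Then $\rho_{\gamma}(w)=\gamma(c)\rho_1(w)$.
Moreover, $\rho_1(w)$ sends $\delta_y$ to a multiple of $\delta_{cy}$, where $J_K$ acts on $Y_K^0\cong C_K^1$ by multiplication. Hence
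\begin{equation*}
\tau_{\gamma}(w)=\gamma(c)\tau_1(w) \mbox{ if } c\in P_K^1,\qquad \tau_{\gamma}(w)=0 \mbox{ otherwise}.
\end{equation*}
Words span a dense subspace of $A_K$ and states have norm one, so $\tau_{\gamma}$ depends only on $\gamma|_{P_K^1}$, and does so continuously.
The map is surjective by Proposition~\ref{list}.
It is injective because $\tau_{\gamma}(\mu_{\b}^*\mu_{\a})=\gamma(\a\b^{-1})$ whenever $\a\b^{-1}\in P_K^1$.
Since $\hat{P}_K^1$ is compact and $T(A_K)$ is Hausdorff, it is a homeomorphism.
Equivariance follows from $\rho_{\gamma}\circ\sigma_{t,K}=\rho_{N^{it}\gamma}$.
\end{proof}

\section{The Norm map and the flow on $\hat{P}_K^1$}
We turn to the second main theorem.

\begin{thm}[{cf.~\cite[Theorem 4.1]{T1}}] \label{isom}
Let $K,L$ be number fields.
Every isomorphism $\Phi:A_K\rightarrow A_L$ induces a group isomorphism $\varphi:P_K^1\rightarrow P_L^1$.
If $\Phi$ is $\R$-equivariant, then $N(\varphi(c))=N(c)$ for all $c\in P_K^1$.
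\end{thm}

The map $\tau\mapsto\tau\circ\Phi$ is a homeomorphism from $T(A_L)$ onto $T(A_K)$, and it is equivariant if $\Phi$ is.
So, by Proposition~\ref{traces}, it is enough to prove the next statement.

\begin{prop} \label{flow}
Every homeomorphism $F:\hat{P}_L^1\rightarrow\hat{P}_K^1$ induces a group isomorphism $\varphi:P_K^1\rightarrow P_L^1$,
which preserves the norm if $F$ is $\R$-equivariant.
\end{prop}

For a compact space $X$, let $E(X)$ be the quotient of the group $C(X,\T)$ by the subgroup $\{e^{ig}\ |\ g\in C(X,\R)\}$.
For $c\in P_K^1$, let $\chi_c$ be the function $\gamma\mapsto\gamma(c)$ on $\hat{P}_K^1$.
The following lemma is a special case of a theorem of van Kampen \cite{vK}.
Its use below follows a standard pattern in topological dynamics (cf.~\cite{AP,S}).

\begin{lem} \label{winding}
The map $c\mapsto\chi_c$ induces an isomorphism $P_K^1\cong E(\hat{P}_K^1)$.
\end{lem}
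\begin{proof}
The group $P_K^1$ has finite index in $J_K$, so it is free abelian of countably infinite rank.
Choose a basis, so that $\hat{P}_K^1=\T^{\N}$.
The $j$-th coordinate of $c$ is the winding number of $\chi_c$ along the $j$-th coordinate circle, while $e^{ig}$ has winding number zero.
This proves injectivity.

Let $u\in C(\T^{\N},\T)$, and let $u_n$ be obtained from $u$ by setting all variables after the $n$-th equal to $1$.
By uniform continuity, $\|u-u_n\|<2$ for large $n$.
Then $u/u_n$ omits the value $-1$, so $u$ and $u_n$ have the same class.
Write $u_n(e^{i\theta_1},\dots,e^{i\theta_n})=e^{iG(\theta)}$ with $G\in C(\R^n,\R)$.
Adding $2\pi$ to $\theta_j$ changes $G$ by a constant $2\pi m_j$, where $m_j\in\Z$.
So $G(\theta)-\sum_j m_j\theta_j$ descends to $\T^n$, and $u_n$ has the class of the character $\prod_j z_j^{m_j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flow}]
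Composition with $F$ is an isomorphism $E(\hat{P}_K^1)\rightarrow E(\hat{P}_L^1)$.
By Lemma~\ref{winding}, it is an isomorphism $\varphi:P_K^1\rightarrow P_L^1$.
Thus for each $c\in P_K^1$ there is $g\in C(\hat{P}_L^1,\R)$ with
\begin{equation*}
\chi_c\circ F=\chi_{\varphi(c)}\,e^{ig}.
\end{equation*}
Suppose that $F$ is equivariant. Evaluating at $N^{it}\in\hat{P}_L^1$, we get
\begin{equation*}
N(c)^{it}\,\chi_c(F(1))=N(\varphi(c))^{it}\,e^{ig(N^{it})}\qquad (t\in\R).
\end{equation*}
So the continuous function $t\mapsto t\log\bigl(N(c)/N(\varphi(c))\bigr)-g(N^{it})$ is constant modulo $2\pi$, and hence constant.
As $g$ is bounded, $N(c)=N(\varphi(c))$.
\end{proof}

\begin{rmk}
The isomorphism in \cite{T1} is built from a splitting of the norm map and from a choice of isomorphism between the kernels of the two norm maps.
The isomorphism $\varphi$ above involves no choices.
No information on these kernels is needed, so the case $K=\Q$, where the kernel is trivial, requires no separate treatment.
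\end{rmk}

\end{document}
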